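\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\rf}{\operatorname{ref}}
\newcommand{\Bad}{\operatorname{Bad}}

\begin{document}

\title{\bf\Large Clusters on fewer than $2k$ points and Katona's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Katona asked how large a $k$-uniform family can be if any three of its sets with union of size at most $s$ have a common element. For $s\ge 2k$ the answer is a star. For $s<2k$ the extremal families have positive density $\pi(k,s)$, and Chao and Yu showed that $\pi(k,2k-1)=k!/k^k$. We determine $\pi(k,2k-t)$ asymptotically for every fixed $t$: as $k\to\infty$,
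\[
\pi(k,2k-t)=(1+o(1))\,\frac{k!}{k^k}\,k^{t-1}\max_{a+b=t-1}\frac{(e^2/6)^a\,e^{-b}}{a!\,b!}.
\]
The bound is attained by parity versions of Frankl's intersecting families. We also prove an upper bound and a stability theorem that hold for all $k$ and $t$.
\end{abstract}

\section{Introduction}
A \textit{$k$-graph} is a family of $k$-subsets of a finite set, and its members are its \textit{edges}. A \textit{$(d,s)$-cluster} consists of $d$ distinct $k$-sets with empty intersection and with union of size at most $s$. When $s=2k$ it is called a \textit{$d$-cluster}. Let $f(n,k,s)$ be the largest size of a $k$-graph on $[n]=\{1,\dots,n\}$ with no $(3,s)$-cluster. The study of clusters began with the following question, recorded in \cite{FF}.

\begin{problem}[Katona]\label{prob}
Determine $f(n,k,s)$.
\end{problem}

Frankl and F\"uredi found the point at which the Erd\H{o}s--Ko--Rado bound stops being the answer.

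\begin{theorem}[Frankl and F\"uredi, \cite{FF}]
For $n>n_0(k)$, we have $f(n,k,s)=\binom{n-1}{k-1}$ if and only if $s\ge 2k$.
\end{theorem}

The case $s=2k$ is now well understood. Mubayi \cite{Mub} found the optimal range of $n$ and conjectured the same bound for $d$-clusters. Currier \cite{Cur} proved this conjecture, and Wu and Feng \cite{WF} proved its strengthening to simplex-clusters. Liu \cite{Liu} studied $d$-cluster-free families with a prescribed matching number.

The other half of Problem \ref{prob} is of a different nature. If $s<2k$, then a complete $k$-partite $k$-graph has no $(3,s)$-cluster, so the Tur\'an density
\[
\pi(k,s)=\lim_{n\to\infty}f(n,k,s)\Big/\binom nk
\]
is at least $k!/k^k$. No cluster exists for $s<3k/2$. For even $k$, Frankl \cite{Fra90} proved that $\pi(k,3k/2)=1/2$, and Keevash and Sudakov \cite{KS} obtained the exact result. At the other end, Frankl and F\"uredi \cite{FF} solved the case $k=3$, $s=5$. The density for $s=2k-1$ and general $k$ follows from a theorem of Chao and Yu on tents.

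\begin{theorem}[Chao and Yu, \cite{CY}]\label{thm-CY}
For every $k\ge2$ we have $\pi(k,2k-1)=k!/k^k$.
\end{theorem}

Liu \cite{LiuM} proved the corresponding exact result for large $n$, and further bounds for hypergraphs with three edges were obtained in \cite{IY,CLYZ}. To our knowledge, even the order of magnitude of $\pi(k,2k-t)$ was not known for any fixed $t\ge2$.

In this paper we find its asymptotic value for every $t$. For $0\le\rho\le t-1$, split $[n]$ into $k-2(t-1)+3\rho$ almost equal parts, and let $\mathcal{H}_{t,\rho}$ consist of the $k$-sets that meet all but at most $\rho$ of the parts in an odd number of points. This combines the parity construction of \cite{Fra90} with Frankl's $3$-wise intersecting families \cite{Fra91}. For $t=1$ it is the complete $k$-partite $k$-graph.

\begin{theorem}\label{thm-main}
Fix $t\ge1$ and let $\rho=\lfloor 6t/(e^3+6)\rfloor$. Then, as $k\to\infty$,
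\[
\pi(k,2k-t)=(1+o(1))\,\frac{(e^2/6)^{t-1-\rho}\,e^{-\rho}}{(t-1-\rho)!\,\rho!}\;k^{t-1}\,\frac{k!}{k^k},
\]
and $\mathcal{H}_{t,\rho}$ attains this bound.
\end{theorem}

The stated $\rho$ maximizes the constant over $0\le\rho\le t-1$. In particular, the pure parity construction $\mathcal{H}_{t,0}$ is asymptotically optimal exactly when $t\le4$. Our second result allows $t$ to grow, and it is used in the proof of the first.

\begin{theorem}\label{thm-all}
There is an absolute constant $C_0$ such that for $2\le t\le k/3$,
\[
\Big(\frac{k}{3t}\Big)^{t-1}\frac{k!}{k^k}\le\pi(k,2k-t)\le \exp\big(C_0\,t\,(\log k)^{C_0}\big)\,\frac{k!}{k^k}.
\]
\end{theorem}

Our starting point is the idea of Chao and Yu that the conditional entropies of a random edge are superadditive. Their argument needs certain links to have disjoint supports, which fails as soon as $t\ge2$. We bound the overlap of these links by a coupling, in the spirit of correlation rounding \cite{RT}, and deduce that an extremal family is nearly $k$-partite. We then count the ways in which an edge can fail to be a transversal. This part uses fingerprints as in \cite{KW} and spread families as in \cite{ALWZ,KZ}.

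Section 2 contains definitions and lemmas. Theorem \ref{thm-all} and the stability theorem are proved in Section 3, and Theorem \ref{thm-main} in Section 4. Section 5 contains some remarks.

\section{Preliminaries}
Logarithms are natural, and $\Lambda=\log k$. We write $S+v$ for $S\cup\{v\}$. For sets $A,B,C$ define the \textit{excess}
\[
\exc(A,B;C)=|C\cap(A\triangle B)|-\tfrac12|A\triangle B|.
\]
A vertex of $A\triangle B$ contributes $1/2$ if it lies in $C$, and $-1/2$ otherwise. For $k$-sets,
\[
|A\triangle B\triangle C|=k-2\exc(A,B;C),
\]
and if $A\cap B\cap C=\emptyset$ then $|A\cup B\cup C|=2k-\exc(A,B;C)$. A $k$-graph is \textit{$\tau$-good} if any three edges have excess at most $\tau$.

For nonnegative weights $y$ on the vertex set $V$, put $y(W)=\sum_{v\in W}y_v$, $y^A=\prod_{v\in A}y_v$ and $P_\F(y)=\sum_{A\in\F}y^A$. Let $L(k,\tau)$ be the supremum of $P_\F(y)$ over all $\tau$-good $k$-graphs $\F$ and all $y$ with $y(V)=k$.

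\begin{lemma}\label{lem-L}
For $t\ge1$ we have $\pi(k,2k-t)=L(k,t-1)\,k!/k^k$.
\end{lemma}
\begin{proof}
The Tur\'an density of a family is the supremum of the blow-up densities of the $k$-graphs that contain no homomorphic image of any of its members (see \cite[Section 2]{Kee}). A homomorphism cannot increase $|A\triangle B\triangle C|$, so an image of a $(3,2k-t)$-cluster has excess at least $t$. Conversely, suppose $\exc(A,B;C)\ge t$. Replacing each vertex of $A\cap B\cap C$ by a new twin in $C$ gives a $(3,2k-t)$-cluster that maps onto $A,B,C$.
\end{proof}

Thus $L(k,0)=1$ by Theorem \ref{thm-CY}. Clearly $1\le L(k,\tau)\le e^k$. Adding a new vertex of weight $1$ to every edge shows that $L(k,\tau)$ is nondecreasing in $k$. Since $(z/k)^k\le e^{z-k}$, every $\tau$-good $k$-graph $\F$ satisfies
\begin{equation}\label{eq-L}
P_\F(y)\le L(k,\tau)\,e^{y(V)-k}\qquad\text{for all }y\ge0.
\end{equation}

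We call $(\F,x)$ an \textit{optimal pair} if $x$ is positive and maximizes $P_\F$ subject to $x(V)=k$. Vertices of weight zero can be deleted, so $L(k,\tau)$ is a supremum over optimal pairs. Given such a pair, write $P=P_\F(x)$. A \textit{random edge} takes the value $A$ with probability $x^A/P$.

\begin{lemma}\label{lem-opt}
A random edge $A$ of an optimal pair satisfies $\Pr(v\in A)=x_v$ for every $v$. For all $g:V\to\mathbb{R}$, $U,W\subset V$ and $\lambda\ge1$,
\begin{align}
\operatorname{Var}\sum_{v\in A}g(v)&\le\sum_vx_vg(v)^2,\label{eq-var}\\
\E\big[\one_{U\subset A}\,\lambda^{|A\cap W\setminus U|}\big]&\le x^Ue^{|U|+(\lambda-1)x(W)}.\label{eq-mom}
\end{align}
\end{lemma}
\begin{proof}
As in (\ref{eq-L}), we have $P_\F(y)\le Pe^{y(V)-k}$ for all $y\ge0$. Take $y=xe^{\varepsilon g}$ and expand the logarithms of both sides at $\varepsilon=0$. The first-order terms give the marginals and the second-order terms give (\ref{eq-var}). For (\ref{eq-mom}), take $y=1$ on $U$, $y=\lambda x$ on $W\setminus U$, and $y=x$ elsewhere.
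\end{proof}

Part (a) of the next lemma follows from the fact that the least normalized eigenvalue of the Kneser graph is $-p/(1-p)$ \cite{Lov}, which gives $\gamma\ge\alpha(\alpha-p)/(1-p)$. Part (b) is the one-star case of the removal lemma of Das and Tran \cite{DT}, which rests on a theorem of Filmus \cite{Fil}.

\begin{lemma}\label{lem-DT}
Let $k$ be large and $1/10\le p=j/k\le1/2$. Let $\mathcal{D}\subset\binom{[k]}{j}$ have density $\alpha$, and let $\gamma$ be the probability that both sets of a random disjoint pair of $j$-sets lie in $\mathcal{D}$.
\begin{enumerate}
\item[\rm(a)] We have $\alpha-p\le\gamma/p$.
\item[\rm(b)] If $p\le1/3$, then $\mathcal{D}$ differs from some star in a family of density $O(|\alpha-p|+\gamma)$.
\end{enumerate}
\end{lemma}

Let $R\ge1$. A weighted family of sets, with repetitions allowed, is a \textit{bundle} with \textit{kernel} $K$ if all members contain $K$ and, for each element outside $K$, the members containing it have at most $1/R$ of the total weight. The \textit{petal} of a member is its part outside $K$.

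\begin{lemma}\label{lem-bundle}
Suppose that each member of a weighted family consists of a fixed set $K_0$ and at most $s$ other elements.
\begin{enumerate}
\item[\rm(a)] If the total weight is at most $M$ times the smallest weight, then the family can be partitioned into at most $1+R^s\log M$ bundles whose kernels contain $K_0$.
\item[\rm(b)] If the family is a bundle with kernel $K_0$, then every subfamily with half of the weight contains $\lfloor R/4s\rfloor$ members whose petals are pairwise disjoint and avoid any $R/4$ prescribed elements. Here a member with empty petal may be repeated.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), choose $K\supset K_0$ maximizing $R^{|K|}$ times the weight of the members containing $K$. These members form a bundle with at least $R^{-s}$ of the weight. Remove them and repeat. For (b), choose the members greedily.
\end{proof}

\section{Proof of Theorem \ref{thm-all}}
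Put $\tau=t-1$.

\subsection{Lower Bound}
Let $N=k-2\tau+3\rho$ and $r=\tau-\rho$. Any three edges of $\mathcal{H}_{t,\rho}$ are simultaneously odd in at least $N-3\rho=k-2\tau$ parts, so $\mathcal{H}_{t,\rho}$ is $\tau$-good. Count the edges that miss $\rho$ parts, meet $r$ parts in three points, and meet every other part once. Letting $n\to\infty$ gives
\begin{equation}\label{eq-low}
L(k,\tau)\ge\Big(\frac kN\Big)^k\binom N\rho\binom{N-\rho}{r}6^{-r}.
\end{equation}
For $\rho=0$ and $\tau\le k/3$, this is at least $e^{2\tau}(k/18\tau)^\tau\ge(k/3t)^{\tau}$.

\subsection{Upper Bound}
In this section $a\lesssim b$ means $a\le C_0\Lambda^{C_0}b$ for some absolute constant $C_0$. For $W\subset V$ and a random edge $A$, put
\[
b(W)=\E\big(|A\cap W|-1\big)^2 .
\]
The upper bound in Theorem \ref{thm-all} follows from Lemma \ref{lem-L} and the next result.

\begin{theorem}[Stability]\label{thm-stab}
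Let $k\ge3$ and $\tau\ge1$, and let $(\F,x)$ be a $\tau$-good optimal pair with $P\ge1$. Then $\log P\lesssim\tau$, and $V$ has a partition into classes $W$ with $\sum_Wb(W)\lesssim\tau$.
\end{theorem}

We may assume that $k$ is large. Fix a partition of $V$ into classes that minimizes $\beta=\sum_Wb(W)$. Let $\delta>0$ be smaller than a suitable absolute constant, and put
\[
\Delta=\tau/\delta+\delta\beta.
\]
We will show that $\log P\lesssim\Delta$ and $\beta\lesssim\Delta$, with constants independent of $\delta$. Taking $1/\delta$ to be a large power of $\Lambda$ then proves the theorem.

For a subset $S$ of an edge, let $P_S=\sum_{A\supset S}x^{A\setminus S}$. Put $\varphi_S(v)=P_{S+v}/P_S$ for $v\notin S$, and $\varphi_S(v)=0$ for $v\in S$. Then
\[
m_S(v):=x_v\varphi_S(v)=\Pr(v\in A\setminus S\mid S\subset A),\qquad m_S(V)=k-|S|.
\]
On the support of $m_S$, define the symmetric function $\kappa_S(u,v)=\varphi_{S+u}(v)/\varphi_S(v)$. Let $\psi(z)=z\log z-z+1\ge0$. We will use the elementary inequalities
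\begin{equation}\label{eq-psi}
\psi(z)\ge1-\frac1k-\Lambda z,\qquad 4\psi(z)\ge\min\{|z-1|,(z-1)^2\}.
\end{equation}

\textit{At level $i$} means that $A$ is a random edge, $D$ is a uniformly random $i$-subset of $A$, and $S=A\setminus D$. Given $S$, the edge $A$ is a random edge conditioned to contain $S$. At level $i$, define
\[
\theta_i=-\E\sum_vm_S(v)\log\varphi_S(v),\qquad
\Gamma_i=\E\sum_{u,v}m_S(u)m_S(v)\psi(\kappa_S(u,v)).
\]
Note that $\theta_0=\theta_k=0$. Add the vertices of $D$ to $S$ in random order. The corresponding values of $\varphi$ multiply to $1/P_S$, so at level $i$
\begin{equation}\label{eq-chain}
\E\log P_S=\sum_{j\le i}\theta_j/j,\qquad\text{and in particular}\qquad\log P=\sum_{j\le k}\theta_j/j.
\end{equation}
Expanding $\psi$ and using $\sum_vm_S(v)\kappa_S(u,v)=i-1$ gives $\Gamma_i=i-i\theta_{i-1}+(i-1)\theta_i$. Hence
\begin{equation}\label{eq-Gamma}
\sum_{a<i\le b}\frac{\Gamma_i-i}{i}=\theta_b-\theta_a-\sum_{a<i\le b}\frac{\theta_i}{i}.
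\end{equation}

\subsubsection*{Overlaps of links}
Let $D_1,D_2$ be random disjoint subsets of $A$ of sizes $i,j$. Put $S_1=A\setminus D_1$, $S_2=A\setminus D_2$ and
\[
\omega_{ij}=\E\sum_vx_v\min\{\varphi_{S_1}(v),\varphi_{S_2}(v)\}.
\]

\begin{lemma}\label{lem-overlap}
There are numbers $\varepsilon_i\ge1$ with $\sum_i\varepsilon_i/i\lesssim\Delta$ and $\omega_{ij}\le\varepsilon_i+\varepsilon_j$ whenever $i+j\le k$.
\end{lemma}
\begin{proof}
Let $\Gamma^\times_i$ be the part of $\Gamma_i$ that comes from pairs $u,v$ in different classes. We bound it first. Since $z(z-1)\le2(z-1)^2$ for integers $z\ge0$, at every level
\begin{equation}\label{eq-same}
\E\sum_W\sum_{u,v\in W}m_S(u)m_S(v)\kappa_S(u,v)=\E\sum_W|D\cap W|(|D\cap W|-1)\le2\beta.
\end{equation}
Moreover,
\[
\E\big[m_S(W)-m_S(W)^2\big]\le\E\big|m_S(W)-\one_{S\cap W=\emptyset}\big|\le\E\big||D\cap W|-\one_{S\cap W=\emptyset}\big|\le b(W).
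\]
Thus $\E\sum_Wm_S(W)^2\ge i-\beta$. By (\ref{eq-psi}) and (\ref{eq-same}), $\Gamma_i-\Gamma_i^\times\ge i-1-(2\Lambda+1)\beta$. By (\ref{eq-Gamma}), $\sum_i(\Gamma_i-i)/i=-\log P\le0$. Therefore $\sum_i\Gamma_i^\times/i\lesssim\beta+1$.

Consider the continuous-time Markov chain that adds $v$ to the current set $S$ at rate $m_S(v)$. It reveals the remaining vertices of a random edge containing $S$ at independent exponential times. If it starts at level $i$, then at time $s$ it is at a random level $\operatorname{Bin}(i,e^{-s})$. Put $\gamma_i=\int_0^\delta\E\,\Gamma^\times_{\operatorname{Bin}(i,e^{-s})}\,ds$. Since $\sum_{i\ge j}\Pr(\operatorname{Bin}(i,p)=j)/i=1/j$, we have $\sum_i\gamma_i/i\lesssim\delta(\beta+1)\lesssim\Delta$.

Run two such chains from $S_1$ and $S_2$, coupled so that $v$ is added to both at the smaller of its two rates. They end at edges $B,C$ with $A\subset B\cup C$, so $\exc(A,B;C)=|(B\cap C)\setminus A|$. A vertex added to both chains lies outside $S_1\cup S_2=A$, so there are at most $\tau$ such vertices. If $\omega(s)$ denotes the expected total rate of common additions at time $s$, then
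\begin{equation}\label{eq-int}
\int_0^\delta\omega(s)\,ds\le\tau,\qquad\omega(0)=\omega_{ij}.
\end{equation}

It remains to show that $\omega(s)$ cannot drop quickly. Let $\ell_v=\min\{\varphi_{S_1}(v),\varphi_{S_2}(v)\}$ be evaluated at time $0$. For $\ell_v>0$, let $g_v(z)=(\ell_v-z)_+^2/\ell_v$. Follow the first chain, and write $S$ for its current state and $\varphi=\varphi_S(v)$. Once $\varphi=0$ it stays $0$. Otherwise $\sum_um_S(u)(\kappa_S(u,v)-1)=-1$, so the drift of $g_v(\varphi)$ is
\[
-\varphi g_v'(\varphi)+\sum_um_S(u)R_{uv},\qquad R_{uv}=g_v(\varphi\kappa)-g_v(\varphi)-g_v'(\varphi)\varphi(\kappa-1),
\]
where $\kappa=\kappa_S(u,v)$. We have $|\varphi g_v'(\varphi)|\le\ell_v$. Considering the cases $\varphi\ge\ell_v$ and $\varphi<\ell_v$ separately gives
\[
R_{uv}\le2\min\{\varphi,\ell_v\}\min\{|\kappa-1|,(\kappa-1)^2\}\le\min\{8\varphi\psi(\kappa),\ 2\ell_v+2\varphi\kappa\}.
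\]
Use the first bound when $u,v$ lie in different classes and the second when they lie in the same class. Now multiply by $x_v$ and sum over $v$. The terms $2\varphi\kappa$ are controlled by (\ref{eq-same}). For the terms $2\ell_v$, note that the expectation of $m_S(W)$ given time $0$ is at most $m_{S_1}(W)$, and that
\[
\E\sum_Wm_{S_1}(W)\sum_{v\in W}x_v\ell_v\le2\omega_{ij}+4\,\E\sum_W\big(m_{S_1}(W)-1\big)_+^2\le2\omega_{ij}+4\beta.
\]
Since $g_v(\varphi)=0$ at time $0$, at every time $s\le\delta$ we get
\[
\E\sum_vx_vg_v(\varphi_S(v))\le O(\delta)(\omega_{ij}+\beta)+8\gamma_i.
\]
The same holds for the second chain with $\gamma_j$. Finally, $\min\{z,z'\}\ge\ell_v/2-2g_v(z)-2g_v(z')$, so
\[
\omega(s)\ge\omega_{ij}/2-O(\delta)(\omega_{ij}+\beta)-16(\gamma_i+\gamma_j).
\]
As $\delta$ is small, (\ref{eq-int}) gives $\omega_{ij}=O(\Delta+\gamma_i+\gamma_j)$.
\end{proof}

For $k/10\le j\le k/2$, put $p=j/k$. For fixed $A$ and $v$, let $\alpha(z)$ and $\gamma(z)$ be the quantities of Lemma \ref{lem-DT} for the family $\{D\in\binom Aj:\varphi_{A\setminus D}(v)>z\}$. Then $\E\sum_vx_v\int_0^\infty\gamma(z)\,dz=\omega_{jj}$. Since $\varphi-\varphi\log\varphi=\int_0^\varphi\log(1/z)\,dz$,
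\[
\theta_j=\E\sum_vx_v\Big(\int_0^1(\alpha(z)-p)\log\frac1z\,dz-\int_1^\infty\alpha(z)\log z\,dz\Big).
\]
Define
\[
\Psi_j=\E\sum_vx_v\Big(\int_0^1|\alpha(z)-p|\log\frac1z\,dz+\int_1^\infty\alpha(z)\log z\,dz\Big)\ge0.
\]
Using Lemma \ref{lem-DT}(a) for $z\ge1/k$ and $\alpha\le1$ for $z<1/k$, we obtain
\begin{equation}\label{eq-Psi}
\theta_j+\Psi_j=2\,\E\sum_vx_v\int_0^1(\alpha(z)-p)_+\log\frac1z\,dz\lesssim\varepsilon_j.
\end{equation}

\begin{lemma}\label{lem-theta}
We have $\log P\lesssim\Delta$ and $\sum_{i\le k/3}|\theta_i|/i\lesssim\Delta$.
\end{lemma}
\begin{proof}
Write $\varphi_1=\varphi_{S_1}(v)$, $\varphi_2=\varphi_{S_2}(v)$ and $z=\varphi_1+\varphi_2$. The binary entropy of $q$ is at most $1-\psi(q)\le\Lambda q+1/k$. Hence
\[
-\varphi_1\log\varphi_1-\varphi_2\log\varphi_2\le-z\log z+\Lambda\min\{\varphi_1,\varphi_2\}+z/k.
\]
Given $S_1\cap S_2$, the mean of $z$ is $\varphi_{S_1\cap S_2}(v)$. Jensen's inequality now yields
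\begin{equation}\label{eq-super}
\theta_i+\theta_j-\theta_{i+j}\lesssim\varepsilon_i+\varepsilon_j.
\end{equation}
For $k/4<i\le k/2$, (\ref{eq-Psi}) gives $\theta_i\lesssim\varepsilon_i$. Applying (\ref{eq-super}) repeatedly with $i=j$, we get $\theta_i\lesssim\sum_{h:\,2^hi\le k/2}2^{-h}\varepsilon_{2^hi}$ for all $i\le k/2$. So $\sum_{i\le k/2}(\theta_i)_+/i\lesssim\Delta$.

Next apply (\ref{eq-super}) with $j=k-i$ and use (\ref{eq-chain}). This gives
\[
\log P-\sum_{i\le k/2}c_i\theta_i\lesssim\Delta,
\]
where $c_i=1/i-1/(k-i)$ for $i<k/2$ and $c_{k/2}=2/k$. We have $0\le c_i\le1/i$, and $c_i\ge1/(2i)$ for $i\le k/3$. Since $\log P\ge0$, both claims follow.
\end{proof}

\subsubsection*{Cells}
Let $k/4\le i\le k/3$. Let $\xi_i$ be the sum of $\varepsilon_j+|\theta_j|$ over the three levels $j\in\{i,i-1,\lfloor i/2\rfloor\}$. The average of $\xi_i$ over $i$ is $\lesssim\Delta$.

Given maps $\chi=\chi_A:V\to A$, call $v$ \textit{misplaced} for $(A,D)$ unless $\chi(v)\in D$ and $1/4\le\varphi_{A\setminus D}(v)\le4$.

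\begin{lemma}\label{lem-cells}
The maps $\chi_A$ can be chosen so that, at each of these three levels,
\[
\E\sum_{v\text{ misplaced}}x_v\big(\varphi_S(v)+\one_{\chi(v)\in D}\big)\lesssim\xi_i.
\]
\end{lemma}
\begin{proof}
First consider a single level $j$. For fixed $A$ and $v$, put $\eta=\int_0^{1/2}|\alpha-p|+\int_0^\infty\gamma+\int_2^\infty\alpha$. By (\ref{eq-Psi}), $\E\sum_vx_v\eta\lesssim\xi_i$. Choose $z_0\in[1/4,1/2]$ with $|\alpha(z_0)-p|+\gamma(z_0)\le4\eta$. By Lemma \ref{lem-DT}(b), there is $\chi^j(v)\in A$ such that the events $\varphi_S(v)>z_0$ and $\chi^j(v)\in D$ differ with probability $O(\eta)$. For $z<z_0$ it follows that
\[
\Pr\big(\varphi_S(v)>z,\ \chi^j(v)\notin D\big)\le|\alpha(z)-p|+O(\eta).
\]
Integrate this over $z<z_0$. Values $\varphi_S(v)>4$ contribute $O(\int_2^\infty\alpha)$. This proves the bound at level $j$ for the map $\chi^j$.

Now take $\chi=\chi^i$. Suppose $\chi^i(v)\ne\chi^j(v)$, and let $D_1,D_2$ be random disjoint sets of sizes $i,j$. With probability at least $1/40$ we have $\chi^i(v)\in D_1$ and $\chi^j(v)\in D_2$. In that case either $v$ is misplaced at one of the two levels, or both values of $\varphi$ are at least $1/4$. Hence the expected $x$-weight of such $v$ is $\lesssim\omega_{ij}+\xi_i\lesssim\xi_i$. For these $v$, the summand is at most $5$ unless $\varphi_S(v)>4$, and the latter case has already been counted.
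\end{proof}

Call $V_a=\chi_A^{-1}(a)$ the \textit{cell} of $a\in A$. Work at level $i$, and write $m=m_S$ and $\kappa=\kappa_S$. Let $M$ be the set of misplaced vertices, so that $\E\,m(M)\lesssim\xi_i$. Put $N(u)=\{v:\kappa(u,v)\le1/2\}$.

Conditioned on $\chi(v)\in D$, the set $D\setminus\{\chi(v)\}$ is a uniformly random $(i-1)$-set avoiding $\chi(v)$. So Lemma \ref{lem-cells} at level $i-1$ gives
\[
K:=\E\sum_{a\in D}\sum_{v\in V_a}m(v)\kappa(a,v)=\E\sum_vx_v\varphi_{S+\chi(v)}(v)\one_{\chi(v)\in D}\lesssim\xi_i.
\]
Since $\Gamma_i=\E\sum_{a\in D}\sum_vm(v)\psi(\kappa(a,v))$ and $\psi(1/2)>1/7$, (\ref{eq-psi}) implies
\begin{equation}\label{eq-kill}
\Gamma_i\ge i-1-\E\,m(M)-\Lambda K+\tfrac17\,\E\sum_{a\in D}m(N(a)\setminus V_a).
\end{equation}
In particular $i-\Gamma_i\lesssim\xi_i$. By Lemma \ref{lem-theta}, we can choose $a\in[k/4,0.27k]$ and $b\in[0.3k,k/3]$ with $|\theta_a|,|\theta_b|\lesssim\Delta$. Then (\ref{eq-Gamma}) shows that the average of $|\Gamma_i-i|$ over $a<i\le b$ is $\lesssim\Delta$. From now on, fix $i$ with $\xi_i+|\Gamma_i-i|\lesssim\Delta$.

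Let $A'=S\cup D'$ be a copy of $A$ that is conditionally independent of $A$ given $S$. Call a vertex of $D'$ \textit{exceptional} unless it is the only vertex of $D'$ in some cell $V_a$ with $a\in D$.

\begin{lemma}\label{lem-exc}
The expected number of exceptional vertices is $\lesssim\Delta$.
\end{lemma}
\begin{proof}
By (\ref{eq-kill}) and the bound on $K$,
\begin{equation}\label{eq-NV}
\E\sum_{a\in D}m(N(a)\triangle V_a)\lesssim\Delta.
\end{equation}
The relation $v\in N(u)$ is symmetric, and $\E[\,|N(v)\cap D|\mid S\,]=m(N(v))$. Therefore
\begin{equation}\label{eq-deg}
\E\sum_vm(v)\big|m(N(v))-1\big|\le\E\sum_vm(v)\big||N(v)\cap D|-1\big|\lesssim\Delta.
\end{equation}
Give a pair $(u,v)$ with $v\in N(u)$ the weight $m(u)m(v)$. By (\ref{eq-deg}), if a random set $Y$ has $\E\,m(Y)\lesssim\Delta$, then the pairs meeting $Y$ have expected weight $\lesssim\Delta$.

Let $D_2$ be a random subset of $D$ of size $\lfloor i/2\rfloor$. Put $S'=A\setminus D_2$ and $O=\{v:\varphi_{S'}(v)<1/4\}$. Let $Y$ consist of $M$ and of all $v$ for which the statements $v\in O$ and $\chi(v)\notin D_2$ disagree. Since $m\le4x$ outside $M$, Lemma \ref{lem-cells} gives $\E\,m(Y)\lesssim\Delta$. Conditioning on $(S,S')$ and using (\ref{eq-NV}), we get
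\[
\E\sum_um_{S'}(u)\,m(N(u)\cap O)=\E\sum_{a\in D_2}m(N(a)\cap O)\lesssim\Delta.
\]
If $u,v\notin Y$, $\chi(u)\in D_2$ and $\chi(v)\notin D_2$, then $m_{S'}(u)\ge m(u)/16$ and $v\in O$. So the pairs with $\chi(u)\in D_2$ and $\chi(v)\notin D_2$ have expected weight $\lesssim\Delta$. Averaging over $D_2$ gives
\begin{equation}\label{eq-trans}
\E\sum_um(u)\,m(N(u)\setminus V_{\chi(u)})\lesssim\Delta.
\end{equation}

Call $u$ \textit{regular} if $\chi(u)\in D$, $m(N(u)\cap V_{\chi(u)})\ge0.8$ and $m(V_{\chi(u)})\le1.2$. If $a\in D$ and $m(V_a)>1.2$, then $m(V_a)\le6|m(N(a))-1|+6m(V_a\setminus N(a))$. Hence (\ref{eq-NV})--(\ref{eq-trans}) show that the irregular vertices have expected $m$-weight $\lesssim\Delta$. This is also the expected number of irregular vertices in $D'$. If a cell $V_a$ contains $h\ge2$ regular vertices of $D'$, then
\[
\sum_{v\in V_a}m(v)\big(|N(v)\cap D'|-1\big)_+\ge0.8h-1.2\ge h/5.
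\]
The lemma follows by applying (\ref{eq-deg}) to $D'$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{thm-stab}}
By Lemma \ref{lem-theta}, it remains to show that $\beta\lesssim\Delta$.

Fix $(A,D)$, and let $\bar h$ be the conditional expectation of the number of exceptional vertices. The sets $D'$ with at most $2\bar h$ exceptional vertices have total weight at least $P_S/2$. Classify them by their set $T$ of exceptional vertices and by the set $I\subset D$ of cells that contain their other vertices. We have $|I|=i-|T|$, and the sum of $x^T$ over all choices of $(T,I)$ is at most $3k^{4\bar h}$. So for some $T$ and $I$ there is a family $\G\subset\prod_{a\in I}V_a$ such that $S\cup T\cup G\in\F$ for all $G\in\G$, and $P_\G(x)\ge P_S/(6k^{4\bar h})$.

Give each cell the probability measure proportional to $x$, and let $\varrho$ be the product measure of $\G$. Then
\begin{align*}
\Xi&:=\log\frac1\varrho+\sum_{a\in I}\big(x(V_a)-1-\log x(V_a)\big)+\sum_{a\in D\setminus I}x(V_a)\\
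&=-\log P_\G(x)+\sum_{a\in D}x(V_a)-i+|T|.
\end{align*}
All terms in the first line are nonnegative. Since $\E\sum_{a\in D}x(V_a)=i$, (\ref{eq-chain}) and Lemmas \ref{lem-theta} and \ref{lem-exc} give $\E\,\Xi\lesssim\Delta$. Call $V_a$ \textit{usable} for $D$ if $a\in I$ and $x(V_a)\le2$. The other cells $V_a$ with $a\in D$ have total weight $O(\Xi)$.

\begin{claim}
For a random edge $C$, the expected number of vertices of $C$ that share a usable cell with another vertex of $C$ is $\lesssim\Xi+\tau$.
\end{claim}
\begin{proof}
Given $C$, we choose pairs of its vertices, one pair at a time, in distinct usable cells. When a pair is chosen, we replace the measure on its cell by the uniform measure on the pair. Let $\varrho_h$ be the measure of $\G$ after $h$ steps. Call a vertex of an unused usable cell \textit{poor} if conditioning on it makes the measure of $\G$ less than $0.9\varrho_h$. We continue as long as some unused usable cell contains two vertices of $C$ that are not poor. Thus $\varrho_h\ge0.9^he^{-\Xi}$.

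After $h$ steps, some way of fixing the unused coordinates leaves at least $2^h\varrho_h$ members of $\G$ in the cube spanned by the pairs. The symmetric difference of any two of them lies in $C$, so they differ in at most $\tau$ coordinates. Hence $1.8^he^{-\Xi}\le\sum_{j\le\tau}\binom hj\le2^\tau1.5^h$, which gives $h=O(\Xi+\tau)$.

By superadditivity of relative entropy over a product measure, the poor vertices have $x$-weight $O(\log(1/\varrho_h))$. Let $U$ be the final set of chosen vertices, and let $W_U$ be the union of the used cells and the poor vertices. Then $W_U$ depends only on $U$, and $x(W_U)=O(\Xi+\tau)$. The number we want to bound is at most $2|C\cap W_U|$. Summing (\ref{eq-mom}) over all possible $U$ gives $\E\,e^{|C\cap W_U|}\le k^{O(\Xi+\tau)}$, and Jensen's inequality finishes the proof.
\end{proof}

Since $i\ge k/4$, four uniformly random $i$-subsets of $A$ can be coupled so that they cover $A$. We can therefore fix an edge $A$ and four sets $D$ covering it, each with $\Xi\lesssim\Delta$. Take as new classes the cells that are usable for at least one of the four sets. The remaining vertices have total weight $w\lesssim\Delta$. Split them into $O(w+1)$ classes of weight at most $1$. Each of these has $b\le2$ by (\ref{eq-var}).

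By (\ref{eq-mom}), with probability $1-k^{-3}$ a random edge $C$ has $O(\Lambda)$ vertices in every usable cell. So the claim gives $\E\sum(|C\cap V_a|-1)_+^2\lesssim\Delta$, where the sum is over the usable cells. There are at most $k$ such cells, and on average they contain $k-w$ vertices of $C$. Hence the expected number of them missed by $C$ is at most $w+\E\sum(|C\cap V_a|-1)_+\lesssim\Delta$. By the minimality of $\beta$, we conclude that $\beta\lesssim\Delta$. \qed

\section{Proof of Theorem \ref{thm-main}}
By Theorem \ref{thm-CY}, we may assume that $\tau=t-1\ge1$. Implied constants may now depend on $\tau$.

\subsection{Lower Bound}
In (\ref{eq-low}) we have $N=k-2r+\rho$. So for every $0\le\rho\le\tau$ and $r=\tau-\rho$,
\begin{equation}\label{eq-target}
L(k,\tau)\ge(1+o(1))\frac{(e^2/6)^re^{-\rho}}{r!\,\rho!}\,k^\tau.
\end{equation}
Increasing $\rho$ by one multiplies the constant by $6(\tau-\rho)/(e^3(\rho+1))$. The maximum is therefore at $\rho=\lfloor6t/(e^3+6)\rfloor$.

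\subsection{Upper Bound}
Choose a $\tau$-good optimal pair with $(1+k^{-2})P\ge L(k,\tau)$, so that $P=\Omega(k^\tau)$. It suffices to show that every sequence of values $k\to\infty$ has a subsequence along which $P$ is at most the right side of (\ref{eq-target}) for some $\rho$.

We write \textit{polylog} for $\Lambda^{O(1)}$, and $\Q$ for any quantity bounded by $\exp((\log\Lambda)^{O(1)})$. Note that $\Q=k^{o(1)}$. The abbreviation \textit{whp} means with probability $1-o(1)$.

\subsubsection*{Replacing vertices}
Suppose we are given disjoint classes of vertices, and let $U$ be a set of vertices from distinct classes. An edge $A$ \textit{accepts} $U$ if it has exactly one vertex in each class met by $U$, and replacing these vertices by $U$ gives an edge. That edge is denoted by $A^U$. Let $\rf(U)$ be the probability that a random edge does not accept $U$. A \textit{random vertex} of a class is chosen with probability proportional to $x$, and a \textit{random transversal} of a set of classes consists of independent random vertices.

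\begin{lemma}\label{lem-swap}
Let $U$ be a random transversal of a set $J$ of classes, and put $b^*(J)=\sum_{W\in J}(2b(W)+k^{-2})$. Then $\E\rf(U)\le b^*(J)$. Moreover, the trace of a random edge on the union of these classes is within total variation distance $b^*(J)$ of $U$.
\end{lemma}
\begin{proof}
First let $J=\{W\}$ and $w=x(W)$. For a $(k-1)$-set $Y$ disjoint from $W$, let $\alpha_Y$ be the probability that $Y+v\in\F$ for a random $v\in W$. For any $u,v\in W$, the family of those $Y$ with $Y+u\in\F$ or $Y+v\in\F$ is $\tau$-good. Indeed, three vertices chosen from $\{u,v\}$ contribute exactly one point to a triple symmetric difference. Apply (\ref{eq-L}) and average over $u,v$ to get
\[
w\sum_Yx^Y(2\alpha_Y-\alpha_Y^2)\le we^{1-w}L(k-1,\tau)\le(1+k^{-2})P.
\]
Now $w\sum x^Y\alpha_Y/P=\Pr(|A\cap W|=1)\ge1-b(W)$, while $w\sum x^Y\alpha_Y^2/P=1-\E\rf(U)$. This gives the bound for one class.

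In general, resample the classes of $J$ one at a time, and stop at the first failure. Each step is reversible with respect to the law of a random edge. So the law of the edges that survive is always dominated by that law, and the failure probabilities add. Both statements follow.
\end{proof}

Start with the partition from Theorem \ref{thm-stab}, and note that $|x(W)-1|\le b(W)$. By Lemma \ref{lem-swap}, the vertices $u$ with $\rf(\{u\})>1/\Lambda$ have polylog weight. Remove them from their classes. By (\ref{eq-var}), the new classes still satisfy $\sum b(W)\le\beta$ for some polylog $\beta\ge\Lambda$. Next discard the classes with $b(W)>1/(\beta\Lambda^2)$.

Let $X$ be the set of all removed vertices, and let $V_1,\dots,V_N$ be the remaining classes. We identify a class with its index, and write $w_i=x(V_i)$. Then:
\begin{itemize}
\item $x(X)$ and $|N-k|$ are polylog;
\item $\sum_ib(V_i)\le\beta$ and $|w_i-1|\le1/(\beta\Lambda^2)$;
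\item $\rf(\{u\})\le2/\Lambda$ for every $u\notin X$.
\end{itemize}
For an edge $A$, a class is a \textit{hole}, \textit{single} or \textit{heavy} if it contains $0$, $1$ or at least $2$ vertices of $A$. Holes and heavy classes are \textit{defects}. Put $\ell=2\beta\Lambda$. A random edge has at most $\ell/2$ defects whp, and a product of $O(\ell)$ factors $w_i^{\pm1}$ is $1+o(1)$.

Let $q=1/(\beta\Lambda^2)$. From now on $J$ is a random set that contains each class independently with probability $q$, independently of everything else. Then $\E\,b^*(J)=o(1)$, and whp $J$ avoids any given $O(\ell)$ classes. All bundles are taken with $R$ a sufficiently large power of $\Lambda$.

\subsubsection*{Fingerprints}
Let $\eta_1=2/\Lambda$ and $\eta_{j+1}=5\sqrt{\eta_j}$. Call $U$ \textit{admissible} if $U=\emptyset$ or $\rf(U)\le\eta_{|U|}$. For admissible $U$, let $\Bad(U)$ be the set of vertices $u$ in classes not met by $U$ such that $U+u$ is not admissible. We have $\Bad(\emptyset)=\emptyset$, and for $1\le|U|\le\tau$,
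\begin{equation}\label{eq-bad}
x(\Bad(U))\le\rf(U)/\eta_{|U|}\le1.
\end{equation}
To see this, let $p_u$ be the probability that a random edge conditioned to contain $u$ does not accept $U$, and put $g(u)=p_u-\rf(U)$. The covariance of $\sum_{u\in A}g(u)$ with the indicator that $A$ does not accept $U$ equals $\sum x_ug(u)^2$. By Cauchy--Schwarz and (\ref{eq-var}), this sum is at most $\rf(U)$. For $u\in V_i$, replacing $u$ first shows that $\rf(U+u)\le\rf(\{u\})+w_ip_u$. So $g(u)>\sqrt{\eta_{|U|}}$ for every $u\in\Bad(U)$, and (\ref{eq-bad}) follows.

Given an edge $C$, consider pairs $(U,U')$ of disjoint admissible subsets of $C$ that meet the same classes. We cannot have $|U|=\tau+1$. Otherwise some edge $A$ would accept both sets, and $\exc(A^U,A^{U'};C)=\tau+1$. So we can grow such a pair greedily until it cannot be extended. Fix the result $f=(U,U')$, call it the \textit{fingerprint} of $C$, and put $r(C)=|U|\le\tau$.

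Let $W_f$ be the union of $\Bad(U)$, $\Bad(U')$ and the classes met by $U$. Then $x(W_f)=O(1)$, and $C\setminus W_f$ has at most one vertex in each class. The sum of $x^{U\cup U'}$ over all $f$ with $|U|=r$ is $O(k^r)$. Hence (\ref{eq-mom}) shows that whp a random edge has at most $\ell/2$ vertices in the set $W_f$ of its own fingerprint. Let $\F_0$ be the family of edges that have this property and at most $\ell/2$ defects.

\subsubsection*{Holes}
The next lemma says that holes which cannot move contribute little.

\begin{lemma}\label{lem-net}
Let $1\le\sigma\le(\log\Lambda)^{O(1)}$. Let $Z$ be a set of at least $k-\mathrm{polylog}$ vertices from distinct classes, with weights $y_z=w_i$ for $z\in V_i$, and let $X'$ be disjoint from $Z$. Let $\G$ be a $\sigma$-good $k'$-graph on $X'\cup Z$, with $k'\le k$, whose edges omit at most $\ell$ points of $Z$. Then there is $\G_0\subset\G$ with the following properties.
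\begin{enumerate}
\item[\rm(a)] Every $A\in\G$ has the same trace on $X'$ as some $A_0\in\G_0$ with $|A\setminus A_0|\le\sigma$.
\item[\rm(b)] For all weights $y$ on $X'$, we have $P_{\G_0}(y)\le\Q\,e^{y(X'\cup Z)-k'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\G_0$ be a maximal subfamily in which any two edges $A,A'$ with the same trace on $X'$ satisfy $|A\setminus A'|>\sigma$. Then (a) holds.

Describe an edge by $Y=A\cap X'$ and $E=Z\setminus A$. For fixed $Y$, the sets $E$ in $\G_0$ contain no sunflower with three petals, since the excess of such a triple equals the size of a petal. By the sunflower lemma \cite{ER}, for given $E$ there are at most $\binom\ell jj!\,2^j\le(2\ell)^j$ sets $E'$ with $|E'\setminus E|=j$.

Let $M=\lceil100\ell^2\rceil$, and take a uniformly random map $h:Z\to[M]$. The probability that $h$ is not injective on $E$, or that $h(E')=h(E)$ for some other $E'$ with the same $Y$, is at most $\ell^2/M+\sum_{j\ge1}(2\ell^2/M)^j<1/2$. So for some $h$, edges with half of the weight of $\G_0$ avoid both events.

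Replace each of these edges by $Y\cup([M]\setminus h(E))$. The new sets are distinct and have size $k^*=k'-|Z|+M$, which is polylog. They form a $\sigma$-good family, because $|h(E_1)\triangle h(E_2)\triangle h(E_3)|\le|E_1\triangle E_2\triangle E_3|$. Give weight $1$ to the points of $[M]$. By (\ref{eq-L}), the sum of $y^Y$ over these edges is at most $L(k^*,\sigma)e^{y(X')+|Z|-k'}$. Theorem \ref{thm-stab} gives $L(k^*,\sigma)\le\Q$. Finally, $y^A\le2y^Ye^{y(Z)-|Z|}$.
\end{proof}

Let $Z$ be a transversal of all the classes. A \textit{hole bundle} of \textit{depth} $d$ is a weighted family of edges with the following property. Each edge is obtained from a common set, the \textit{anchor}, by deleting $d$ points of $Z$, and the deleted sets, called the petals, form a bundle with empty kernel. If $d\le\Lambda$, then three members with disjoint petals show that $d\le\tau$.

\begin{lemma}\label{lem-charge}
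Let $A$ be a random edge. On an event of probability $1-o(1)$, suppose that $A$ is coupled with a transversal $Z$ and a hole bundle $\mathcal{B}$ of depth $d\le\Lambda$. Assume that $A\cap V_i=Z\cap V_i$ for all but $\ell$ classes, and that given $(Z,\mathcal{B})$ the edge $A$ is a member of $\mathcal{B}$ chosen according to weight. If $C$ is an independent random edge, then whp $d+r(C)\le\tau$.
\end{lemma}
\begin{proof}
Let $(U,U')$ be the fingerprint of $C$. Whp $A$ accepts both sets, so whp the members of $\mathcal{B}$ that accept both have half of the weight. By Lemma \ref{lem-bundle}(b) and the choice of $R$, whp two such members $A_1,A_2$ have disjoint petals inside the classes of $J$.

Whp $J$ avoids the classes met by $U$ and the classes where $A$ and $Z$ differ. In that case the part $Z_J$ of $Z$ in $J$ is the trace of $A$ on $J$. By Lemma \ref{lem-swap}, $C$ accepts $Z_J$ whp. The symmetric difference of $A_1^U$ and $A_2^{U'}$ consists of $U$, $U'$ and the two petals, and it lies in $C^{Z_J}$. So the excess of these three edges is $d+r(C)$.
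\end{proof}

\begin{lemma}\label{lem-heavy}
After passing to a subsequence, there are an integer $0\le r\le\tau$ and a number $\sigma=(\log\Lambda)^{O(1)}$ such that whp a random edge $A$ has $r(A)=r$, has exactly $r$ heavy classes, and has at most $\sigma$ vertices in these classes.
\end{lemma}
\begin{proof}
Let $Z$ be a random transversal of all the classes. For a fingerprint $f=(U,U')$, consider the edges of $\F_0$ with fingerprint $f$ that lie in $X\cup W_f\cup Z$. Give such an edge the weight $y^A$, where $y=x$ on $X\cup W_f$ and $y_z=w_i$ for $z\in V_i\cap Z\setminus W_f$. The expected weight received by a given edge $A\in\F_0$ is $x^A$. This defines a coupling of $A$ and $Z$.

Apply Lemma \ref{lem-net} to these edges, with $\tau$, $X\cup W_f$ and $Z\setminus W_f$ in the roles of $\sigma$, $X'$ and $Z$. Assign each edge $A$ to a suitable $A_0$, and split the edges further according to $A\setminus A_0$. By Lemma \ref{lem-bundle}(a), the edges assigned to $A_0$ can be partitioned into polylog many hole bundles. A bundle of depth $d$ has at most $N^d$ members, each of weight at most $2y^{A_0}$.

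Let $d$ be the depth of the bundle containing $A$. Let $W\subset W_f$ and $\lambda\ge1$. Use Lemma \ref{lem-net}(b) with the weights changed to $1$ on $U\cup U'$ and to $\lambda x$ on the rest of $W$. Since $P=\Omega(k^\tau)$, for every $\rho$ we get
\begin{equation}\label{eq-count}
\E\Big[\one_{A\in\F_0\text{ has fingerprint }f,\ d\le\rho}\ \lambda^{|A\cap W\setminus(U\cup U')|}\Big]\le\Q\,x^{U\cup U'}k^{\rho-\tau}e^{\lambda x(W)}.
\end{equation}

Pass to a subsequence along which the law of $d$ converges. Let $\rho$ be the largest value of the limit law, and put $r=\tau-\rho$. Then $d\le\rho$ whp, and Lemma \ref{lem-charge} gives $r(A)\le r$ whp. Summing (\ref{eq-count}) over the smaller fingerprints shows that $r(A)=r$ whp.

By Lemma \ref{lem-swap}, the sum of $x^{U\cup U'}(\rf(U)+\rf(U'))$ over the fingerprints of size $r$ is $O(\beta k^{r-1})$. So by (\ref{eq-count}), whp $\rf(U),\rf(U')\le k^{-1/2}$. For such $f$, (\ref{eq-bad}) shows that $W=\Bad(U)\cup\Bad(U')$ has weight $O(\Lambda k^{-1/2})$. Taking $\lambda=k^{1/3}$ in (\ref{eq-count}), we find that whp $A\cap W=\emptyset$. Then the heavy classes of $A$ are exactly those met by $U$. Finally, take $W$ to be the union of these classes and $\lambda=e$. This shows that whp they contain $O(\log(\Q\Lambda))$ vertices of $A$.
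\end{proof}

Fix this $r$, and put $\rho=\tau-r$. Let $\F_1$ be the family of edges of $\F_0$ that satisfy the conclusion of Lemma \ref{lem-heavy}.

\subsubsection*{Moving the heavy classes}
In each class $V_i$, take independent random vertices $z_i^1,z_i^2,\dots$, and let $Z=\{z_i^1:i\le N\}$. Consider the edges of $\F_1$ of the form
\[
A=Y\cup\{z_i^j:i\le N,\ j\le n_i\},\qquad Y\subset X,
\]
where the listed vertices are distinct. Give such an edge the weight $x^Y\prod_iw_i^{n_i}/n_i!$. Again the expected weight received by a given edge $A$ is $x^A$. In the resulting coupling, each sequence starts with the vertices of $A$ in random order and then continues independently. Let $y=x$ on $X$, and $y_{z_i^1}=w_i$.

Call a class $c$ \textit{stiff} for $A$ if it is single and $A$ does not accept some $z_c^j$ with $j\le\sigma+1$. By Lemma \ref{lem-swap}, whp $A$ has at most $\ell^2$ stiff classes. We keep only such edges. The \textit{pattern} of $A$ is the set of pairs $(i,n_i)$ with $n_i\ge2$.

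\medskip
\noindent\textbf{Blocks.} Delete from each edge its $h\le\sigma$ vertices in heavy classes. For each $h$, the truncated edges form a $(\tau+\sigma)$-good $(k-h)$-graph on $X\cup Z$. Apply Lemma \ref{lem-net} and assign each edge to a suitable $A_0$. Split the edges further according to which of the classes missed by $A_0$ are holes; there are at most $(\ell+1)^{2\tau+\sigma}\le\Q$ possibilities.

This partitions the edges into \textit{blocks} $\mathcal{K}$. The edges of a block have the same $Y$ and the same $h$. Their holes consist of a common set and at most $\tau+\sigma$ other classes. Their weights are at most $w(\mathcal{K}):=3y^{A_0}$, and $\sum_{\mathcal{K}}w(\mathcal{K})\le\Q$.

\medskip
\noindent\textbf{First bundling.} By Lemma \ref{lem-bundle}(a), the edges with a given block and a given pattern can be partitioned into at most $\Q$ hole bundles. Write $\mathcal{B}(A)$ for the bundle containing $A$, and $\hat A$ for its anchor. By Lemma \ref{lem-charge}, whp the depth is at most $\rho$. There are at most $(N\sigma)^r$ patterns, so the bundles of smaller depth have total weight at most $\Q k^{\tau-1}=o(P)$. We keep only the bundles of depth $\rho$. Each has weight $O(k^\rho)w(\mathcal{K})$, and $|\hat A|=k+\rho$.

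\medskip
\noindent\textbf{Second bundling.} Fix a block, a set $K$ of at most $r$ classes, and values $n_i\ge2$ for $i\in K$. Consider the hole bundles of the block whose pattern contains these values. Represent each of them by the set of defects of its anchor, marking every defect as a hole or as heavy, and give this set the total weight of the hole bundle. By Lemma \ref{lem-bundle}(a), these sets can be partitioned into at most $\Q$ bundles.

If the kernel of such a bundle contains a heavy class outside $K$, then the bundle has weight at most $\Q k^{r-|K|-1+\rho}w(\mathcal{K})$. Summed over all choices, these bundles have weight at most $\Q k^{\tau-1}=o(P)$.

For a set $K$ of heavy classes of $A$, let $\mathcal{R}(A,K)$ be the union of the hole bundles that lie in the same second bundle as $\mathcal{B}(A)$. We have shown that whp the following holds for every $K$.
\begin{itemize}
\item All edges of $\mathcal{R}(A,K)$ agree with $A$ on $X$ and on the classes of $K$.
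\item They have a common set $S_K$ of holes, all of which are holes of $\hat A$.
\item Each class outside $K\cup S_K$ is a defect in at most $3/R$ of the weight.
\end{itemize}
The \textit{petal} of an edge of $\mathcal{R}(A,K)$ is its set of defects outside $K\cup S_K$. It has at most $2\tau+\sigma$ elements.

\begin{lemma}\label{lem-typ}
Whp the pair $(A,J)$ has the following properties. No defect of $A$ lies in $J$, and for every set $T$ of at most $10\ell$ classes:
\begin{enumerate}
\item[\rm(a)] some edge of $\mathcal{B}(A)$ accepts $Z'_J=\{z_i^2:i\in J\}$ and has a petal avoiding $T$;
\item[\rm(b)] for every set $K$ of heavy classes of $A$, some edge of $\mathcal{R}(A,K)$ has a petal avoiding $T$, has no hole in $J$, has all its heavy classes outside $K$ in $J$, and has no stiff class among the heavy classes of $A$ outside $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem-swap}, whp $A$ accepts $Z_J'$. So whp the edges of $\mathcal{B}(A)$ that accept it have half of the weight, and (a) follows from Lemma \ref{lem-bundle}(b).

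For (b), choose two edges independently, according to weight, from one family $\mathcal{R}(A,K)$. The probability that a heavy class of the first outside $K$ is stiff for the second is at most $3\ell^2/R=o(1)$. Hence whp, for all $K$, the edges of $\mathcal{R}(A,K)$ that satisfy the last condition have half of the weight. Among them are $\Omega(R/\Lambda)$ edges with disjoint petals. For each of these, independently and with probability at least $q^\tau/2$, the heavy classes of the petal lie in $J$ and its holes do not. By the choice of $R$, whp this happens for more than $10\ell$ of them, and one of those avoids $T$.
\end{proof}

Call an edge \textit{typical} if it has all the properties above. The expected total weight of the typical edges is $(1-o(1))P$. Fix the sequences $z_i^j$ and the set $J$ so that their weight is at least this large.

\subsubsection*{The final count}
In the next two lemmas we start with at most three typical edges and use Lemma \ref{lem-typ} to choose edges $A_1,B,C$ one after another. Each petal is chosen to avoid the defects of the given typical edges and the earlier petals. The edge $A_1$ is always chosen by Lemma \ref{lem-typ}(a), after which $Z_J'$ is substituted into it.

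Thus, in a class $i\in J$, the edge $A_1$ has the single vertex $z_i^2$, while $B$ and $C$ contain $z_i^1$. This class contributes to $\exc(A_1,B;C)$ as follows:
\begin{equation}\label{eq-table}
\begin{cases}
0&\text{if it is single in $B$ and $C$},\\
1&\text{if it is heavy in $C$},\\
(3-n')/2&\text{if it is heavy in $B$, with $n'$ vertices}.
\end{cases}
\end{equation}
Each hole in the petal of $A_1$ or of $B$ contributes $1/2$.

\begin{lemma}\label{lem-zero}
The anchors of the typical edges with a given pattern form a $0$-good family.
\end{lemma}
\begin{proof}
Let $F_1,F_2,F_3$ be such edges. Take $A_1$ from $\mathcal{B}(F_1)$, take $B$ from $\mathcal{B}(F_2)$ by Lemma \ref{lem-typ}(a) without substitution, and take $C$ from $\mathcal{R}(F_3,\emptyset)$. The classes of $J$ contribute $r$, and the petals of $A_1$ and $B$ contribute $\rho$. The rest of $A_1\triangle B$ is $\hat F_1\triangle\hat F_2$. Every vertex of this set that lies in $\hat F_3$ also lies in $C$. Hence
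\[
\tau\ge\exc(A_1,B;C)\ge r+\rho+\exc(\hat F_1,\hat F_2;\hat F_3).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-three}
For each class $c$, all typical edges in which $c$ is heavy have the same number $n_c$ of vertices in $c$, and $n_c\ge3$.
\end{lemma}
\begin{proof}
Let $A$ be typical with $n\ge2$ vertices in $c$, and let $K$ be the set of its other heavy classes. Take $A_1$ from $\mathcal{B}(A)$ and $B$ from $\mathcal{R}(A,K)$. Then $B$ is single in $c$, and $c$ is not stiff for $B$.

The petal of $B$ consists of one heavy class, with $n'$ vertices say, and of $p'$ holes. Let $p$ be the number of holes of $A_1$ outside $S_K$; exactly $\rho$ of them form its petal. Since $A_1$ and $B$ have the same size and the same trace on $X$, we have $n-p=n'-p'$.

Let $C$ be a third edge given by Lemma \ref{lem-typ}(b). By (\ref{eq-table}), everything other than $c$ and the heavy classes of $C$ in $J$ contributes at least
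\[
\frac{3-n'}2+\frac{p'}2+\frac\rho2-\frac{p-\rho}2=\rho+\frac{3-n}2.
\]

Suppose that $n=2$. Take $C$ from $\mathcal{R}(A,\emptyset)$ and substitute $z_c^2$ into it. Then $c$ contributes $1/2$, and the heavy classes of $C$ contribute $r$. The excess is at least $\tau+1$, a contradiction.

Suppose that some typical edge $A'$ has more than $n$ vertices in $c$. Take $C$ from $\mathcal{R}(A',\{c\})$, and substitute $z_c^{n+1}$ into $B$. In the class $c$, the symmetric difference of $A_1$ and $B$ is now $\{z_c^1,\dots,z_c^{n+1}\}$, which lies in $C$. So $c$ contributes $(n+1)/2$, and the other heavy classes of $C$ contribute $r-1$. The excess is again at least $\tau+1$, a contradiction.
\end{proof}

Now we can finish the proof of Theorem \ref{thm-main}. Fix a set $I$ of $r$ classes, and consider the typical edges whose heavy classes are exactly $I$. By Lemma \ref{lem-three}, they all have the same pattern. Put $h=\sum_{c\in I}n_c$.

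Delete the $h$ common vertices in these classes from their anchors. By Lemma \ref{lem-zero}, we obtain a $0$-good $(k+\rho-h)$-graph on $X\cup\{z_i^1:i\notin I\}$. This vertex set has $y$-weight $k-r+o(1)$. By (\ref{eq-L}) and Theorem \ref{thm-CY}, the truncated anchors have total weight at most $(1+o(1))e^{h-r-\rho}$.

Each anchor contains at most $\binom N\rho$ of our edges. The weight of each of them is $(1+o(1))\prod_{c\in I}1/n_c!$ times the weight of the truncated anchor. So the typical edges belonging to $I$ have total weight at most
\[
(1+o(1))\binom N\rho e^{-\rho}\prod_{c\in I}\frac{e^{n_c-1}}{n_c!}\le(1+o(1))\binom N\rho e^{-\rho}\Big(\frac{e^2}6\Big)^r.
\]
Here we used that $n_c\ge3$ and that $e^{n-1}/n!$ is decreasing for $n\ge2$. Summing over the $\binom Nr$ choices of $I$ gives
\[
P\le(1+o(1))\frac{(e^2/6)^re^{-\rho}}{r!\,\rho!}\,k^\tau.
\]
Together with (\ref{eq-target}) and Lemma \ref{lem-L}, this proves Theorem \ref{thm-main}. \qed

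\section{Concluding Remarks}
Theorem \ref{thm-main} also gives bounds for larger clusters. Let $\pi_d(k,s)$ be the Tur\'an density of the family of $(d,s)$-clusters. A $(3,s-d+3)$-cluster in a blow-up extends to a $(d,s)$-cluster: add $d-3$ edges, each of which uses one new twin. A complete $k$-partite $k$-graph has no $(d,2k-1)$-cluster. So for fixed $d\ge3$ and $t\ge1$,
\[
\frac{k!}{k^k}\le\pi_d(k,2k-t)\le\pi(k,2k-t-d+3)=O\big(k^{t+d-4}\big)\frac{k!}{k^k}.
\]
We do not know the correct power of $k$ when $d\ge4$.

Our result is asymptotic in $k$, and it does not give the exact value of $\pi(k,2k-t)$ for any particular $k$. We believe that the construction is exactly optimal.

\begin{conjecture}
For fixed $t$, sufficiently large $k$ and $\rho=\lfloor6t/(e^3+6)\rfloor$, the density $\pi(k,2k-t)$ equals the limiting density of $\mathcal{H}_{t,\rho}$.
\end{conjecture}

Theorem \ref{thm-all} shows that $\pi(k,2k-t)=e^{-k+o(k)}$ whenever $t=o(k/(\log k)^{C_0})$. It would be interesting to find the exponential rate when $t$ is linear in $k$.

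\end{document}
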